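\documentclass[10pt,letterpaper,twocolumn]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}
\twocolumn[

\begin{center}
{\Large\bf Highest fidelity of filtered photon pairs from a fiber source\\[2pt]
at any brightness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
We determine theoretically the best photon pairs that spectral filtering can
extract from a broadband source such as a dispersion shifted fiber. For every
pump pulse, every pair of filters and every parametric gain, with on/off or
photon-number-resolving heralding, the geometric mean of the signal and idler
single-photon fidelities is at most $0.68698\ldots$. Rectangular filters and a
matched weak pump reach this value, compared with $0.544$ for the best Gaussian
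design. At low gain, the customary target $g^{(2)}\to2$ forces the heralding
efficiency to zero, whereas exactly pure heralded photons can have efficiencies
up to, but not beyond, $50\%$ in both arms.
\end{quote}
\medskip

]

\noindent Teleportation, entanglement swapping and the generation of
multi-photon states rely on interference between photons from separate
sources. Each photon has to be present when its partner is detected, and it has
to occupy one temporal mode. Parametric sources commonly meet the second
condition with a short pump pulse and narrow filters~\cite{Zukowski}. This works
against the first, because the filters often pass one photon of a pair and
reject the other. Engineered dispersion~\cite{Mosley}, nonlinear
interferometers~\cite{Su} and time gating~\cite{Huang} offer ways around the
conflict, but they place extra demands on the medium or the apparatus. Filtered
sources remain in wide use~\cite{Thomas25,Lo}, so it is important to know how
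good they can be.

At telecom band, a standard example is four wave mixing in dispersion shifted
fiber (DSF) pumped near its zero dispersion wavelength. Li \emph{et
al.}~\cite{Li08} filtered such a source until the intensity correlation function
of one field was $g^{(2)}=1.97\pm0.03$, close to the single-mode value of 2. The
cost of filtering was later analyzed by Blay \emph{et al.}~\cite{Blay} and by
Meyer-Scott \emph{et al.}~\cite{MS}. The latter introduced the symmetrized
fidelity $F=\sqrt{F_sF_i}$, where $F_{s(i)}$ is the fidelity of the heralded
signal (idler) to a pure single photon. Optimizing Gaussian pumps and filters at
low gain, they found $F\le0.57$ for their waveguide; their formulas give $0.544$
for broadband phase matching. They posed the optimal filter shape as an open
problem. Flat-top filters have outperformed Gaussian ones in specific
comparisons~\cite{MS,Smirr,Thomas25}, and filtering at high gain has been studied
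for particular spectra~\cite{Christ,Thomas21}. To our knowledge, the optimum over
all shapes has not been found, even at low gain.

In this paper, we solve the problem for broadband sources. We prove that
\begin{equation}
\sqrt{F_sF_i}\le\Lambda_0=0.68698\ldots \label{main}
\end{equation}
for all pump pulses, filters and gains, and we give a design that reaches
$\Lambda_0$. The bound also holds in the presence of loss and white noise.
Moreover, we derive two sharp limits on the heralding efficiency at low gain. One
is set by the measured $g^{(2)}$, and the other by the purity of the heralded
photons. Together they show how the source of Ref.~\cite{Li08} could be made
exactly pure while about doubling its efficiency.

The source is modeled as follows. When dispersion is negligible across the pump
and filter bands, the fiber acts on each instant of the pulse separately. With an
undepleted pump, the output signal and idler fields $a(t)$ and $b(t)$ are in a
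zero-mean Gaussian state whose nonzero normally ordered moments are
\begin{align}
\langle a^\dagger(t)a(t')\rangle&=n_s(t)\,\delta(t-t'),\nonumber\\
\langle b^\dagger(t)b(t')\rangle&=n_i(t)\,\delta(t-t'),\label{model}\\
\langle a(t)b(t')\rangle&=m(t)\,\delta(t-t'),\nonumber
\end{align}
and the conjugate of the last. For a lossless, phase-matched Kerr fiber of length
$L$, nonlinear coefficient $\gamma$ and pump envelope $A(t)$, one has
$n_s=n_i=(\gamma L|A|^2)^2$ and $|m|^2=n_s(1+n_s)$. For Eq.~(\ref{main}) we assume
only that $n_s$ and $n_i$ are bounded and integrable, and that
\begin{equation}
|m|^2\le n_s(1+n_i),\qquad |m|^2\le n_i(1+n_s), \label{phys}
\end{equation}
as the uncertainty principle requires. This covers pump chirp, self- and
cross-phase modulation, loss, and Raman noise that is flat across the passbands.

The fields then pass through arbitrary passive, time-invariant filters. Their
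amplitude transmissions are $f_s(x)$ and $f_i(y)$, where $x$ and $y$ are detunings
from two frequencies that add up to twice the pump frequency. We have
$|f_j|\le1$, and we call $B_j=\int|f_j|^2<\infty$ the bandwidths. The idler
detector has any efficiency $0<\tau\le1$ and resolves neither time nor frequency
within a pulse. A herald is a click of an on/off detector, or exactly one count of
a number-resolving detector. $F_s$ is the probability, given a herald, that the
filtered signal is the single-photon state of a mode $u$, maximized over $u$.
$F_i$ is defined with the roles exchanged.

We first find how well two filtered wave packets can overlap. Let $\|\cdot\|$ be
the $L^2$ norm and $*$ the convolution. Define $\Lambda=\Lambda(B_s,B_i)$ as the
maximum of $\|u*v\|^2$ over unit vectors $u$ and $v$ supported on centered
intervals of lengths $B_s$ and $B_i$. Then, for any filters and any unit vectors
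$u$ and $v$,
\begin{equation}
\|(f_su)*(f_iv)\|^2\le\Lambda. \label{overlap}
\end{equation}
The proof uses two classical facts~\cite{LL}. The bathtub principle says that,
among functions $0\le S\le1$ with a given integral, $\int Sk$ is maximized by the
indicator of a set on which $k$ is largest. The rearrangement inequality of Riesz
and of Brascamp, Lieb and Luttinger~\cite{BLL} concerns an integral of a product of
nonnegative functions, each evaluated on a linear form of the integration
variables. It says that the integral does not decrease when every function $p$ is
replaced by its symmetric decreasing rearrangement $p^\#$.

The norm in Eq.~(\ref{overlap}) is the supremum, over unit vectors $\alpha$, of
\[
\Big|\iint\alpha(x+y)\,f_s(x)u(x)\,f_i(y)v(y)\,dx\,dy\Big|,
\]
and all five functions may be taken nonnegative. Put
$k(x)=\int\alpha(x+y)f_i(y)v(y)\,dy$. Maximizing over $u$ gives
$(\int f_s^2k^2)^{1/2}$, so by the bathtub principle $f_s$ may be replaced by the
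indicator of a set of measure $B_s$. The same then applies to $f_i$. Rearranging
$\alpha$, $f_su$ and $f_iv$ preserves their norms and turns the two sets into
centered intervals, which proves Eq.~(\ref{overlap}). The maximum defining
$\Lambda$ exists. Indeed, rearranged unit vectors are bounded by $|2x|^{-1/2}$, so
by Helly's theorem a maximizing sequence has a subsequence converging in
$L^{4/3}$, and Young's inequality gives convergence of $\|u*v\|$.

Let $U(t)$ and $V(t)$ be the unitary Fourier transforms of $u$ and $v$. Since
$\|u*v\|^2=2\pi\int|UV|^2$, the Cauchy--Schwarz inequality gives
$\|u*v\|^2\le\|u*u\|\,\|v*v\|$. Rescaling the intervals, we obtain
\begin{equation}
\Lambda(B_s,B_i)\le\Lambda_0\sqrt{B_sB_i},\qquad\Lambda_0\equiv\Lambda(1,1),
\label{scale}
\end{equation}
with equality for $B_s=B_i$. Thus $\Lambda_0=\|u_0*u_0\|^2$ for an even,
nonnegative unit vector $u_0$ on $[-\frac12,\frac12]$. Equivalently, $\Lambda_0$ is
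the largest value of $\int|\rho|^2$ for a positive definite function $\rho$
supported on $[-1,1]$ with $\rho(0)=1$. This extremal problem was solved by Garsia,
Rodemich and Rumsey~\cite{GRR}, and the digits in Eq.~(\ref{main}) are theirs.

The bracket $0.6869<\Lambda_0<0.694$ can be checked by hand. For $u=1-cx^2$ on
$[-\frac12,\frac12]$, we have $\|u\|^2=1-c/6+c^2/80$ and
\[
\|u*u\|^2=\frac23-\frac c5+\frac{c^2}{42}-\frac{61c^3}{45360}
+\frac{17c^4}{443520}.
\]
The choice $c=8/5$ gives $\|u*u\|^2/\|u\|^4>0.6869$. For the upper value, let
$K_\pm$ be the operator that integrates a function on $[-\frac12,\frac12]^2$ with
respect to $x$ along lines of constant $x\pm y$. Both have expectation $\Lambda_0$
in $u_0(x)u_0(y)$. Let $\beta_0>0.564$ solve $(1+\beta_0)\artanh\beta_0=1$, and put
$\Gamma(w)=1+(1-\beta)\artanh\beta$ with $\beta=(2w-1)\beta_0$. Then $\Gamma(0)=0$,
$\Gamma'>0$ on $[0,1)$, and
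\[
(1-w)\Gamma'(w)+\Gamma(1-w)=\tfrac12(1+\beta_0^{-1})\Gamma'(w).
\]
Hence $\Gamma'(|x+y|)+\Gamma'(|x-y|)$ is a positive eigenfunction of
$(K_++K_-)/2$. Schur's test gives $\Lambda_0\le(1+\beta_0^{-1})/4<0.694$.

The optimal design follows from the weak-pump limit of a noiseless fiber. There
$m=i\gamma LA^2$, and the filtered two-photon amplitude is
\begin{equation}
M(x,y)=f_s(x)\,\alpha(x+y)\,f_i(y), \label{jsa}
\end{equation}
where $\alpha$ is the autoconvolution of the pump spectrum, normalized to
$\|\alpha\|=1$. In common units, the singles rates are $B_s$ and $B_i$ and the
coincidence rate is $C=\iint|M|^2$. The heralding efficiencies are therefore
$\eta_s=C/B_i$ and $\eta_i=C/B_s$. Let $\sigma$ be the largest singular value of
$M$, so that $\lambda=\sigma^2/C$ is the weight of the leading Schmidt mode. Then
$F_j=\eta_j\lambda$, and Eq.~(\ref{overlap}) gives $\sigma^2\le\Lambda$. In other
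words,
\begin{equation}
F_s\le E_s\equiv\Lambda/B_i,\qquad F_i\le E_i\equiv\Lambda/B_s. \label{low}
\end{equation}
Rectangular filters with $\alpha\propto u*v$, where $u$ and $v$ maximize
$\Lambda$, attain both bounds at once. For $B_s=B_i=B$, this gives
$F_s=F_i=\Lambda_0$ with the pump spectrum $u_0(x/B)$. The pump thus has the same
width as the filters and the same shape as the photons.

The design is tolerant. A rectangular pump spectrum of width $B$ already gives
$F\ge2/3$, and the parabola $1-1.6(x/B)^2$ cut off at $|x|=B/2$ gives $F>0.6869$
(Table~\ref{tab}). If $B$ is small compared with the phase-matching bandwidth, the
design works at any phase-matching angle, so it also exceeds the value $0.57$ of
Ref.~\cite{MS}. The bathtub step, taken at fixed singles rates, further shows that
filters with $|f_j|\in\{0,1\}$ are optimal at low gain for \emph{any} joint
spectrum.

Next, we turn to arbitrary brightness. Equation~(\ref{jsa}) no longer applies,
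because the herald and the heralded photon may come from different pairs. We show
that, for $j=s,i$,
\begin{equation}
F_j\le H(E_j),\quad
H(E)=\begin{cases}E,&E\ge\frac12,\\[2pt]
\dfrac{(2-E)^3}{27(1-E)^2},&E<\frac12.\end{cases} \label{high}
\end{equation}
Whenever the low-gain limit is at least one half, no gain can improve on it.

Fix a signal mode $u$ behind the filter, and now let $U$ be the Fourier transform
of $f_su^*$. Up to a vacuum term, the annihilation operator of the mode is
$\hat c=\int Ua\,dt$. It suffices to bound the probability that
$\hat c^\dagger\hat c=1$, given a herald. Let $T$ be the Fourier transform followed
by multiplication by $\sqrt\tau f_i$. The detected idler has the coherence operator
$N=Tn_iT^\dagger$, and its correlation with $\hat c$ is the vector $g=T(mU)$. If
$\hat n$ is the number of idler counts, the standard determinant formula for
Gaussian states (see, e.g., Ref.~\cite{Thomas21}) reads
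\begin{gather*}
\big\langle(1-p)^{\hat c^\dagger\hat c}(1-q)^{\hat n}\big\rangle
=\frac1{\det(1+qN)\,[1+p\,\nu(q)]},\\
\nu(q)=\int n_s|U|^2-q\langle g|(1+qN)^{-1}|g\rangle.
\end{gather*}
Put $\nu=\nu(1)$, $z=(1+N)^{-1}g$ and $D=\tr[N(1+N)^{-1}]$. Differentiating at
$p=q=1$ gives $\Pr(\hat n=1)=D/\det(1+N)$ and
\begin{equation}
\Pr(\hat c^\dagger\hat c=1\,|\,\hat n=1)
=\frac{\nu}{(1+\nu)^2}+\frac{1-\nu}{(1+\nu)^3}\frac{\|z\|^2}{D}. \label{cond}
\end{equation}
Here $\nu$ is the mean photon number in mode $u$ when no idler is detected. The key
step is the inequality
\begin{equation}
\|z\|^2\le D\,(E_s+\nu), \label{key}
\end{equation}
which says that any gain in the last factor of Eq.~(\ref{cond}) is accompanied by
unheralded photons.

To prove it, put $W=1+n_i$ and $h=mU/W$, so that $g=TWh$. We bound $\|Th\|$ and
$\|Th-z\|$ separately. By Eq.~(\ref{phys}), $n_0=n_s-|m|^2/W$ is nonnegative and
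$|m/W|^2\le(n_i/W)(1+n_0)$. Define
\[
\nu_0=\int n_0|U|^2,\quad
D_0=\tr\Big[T\frac{n_i}WT^\dagger\Big]=\frac{\tau B_i}{2\pi}\int\frac{n_i}W.
\]
For a unit vector $v$, let $V$ be the Fourier transform of $f_iv^*$. The
Cauchy--Schwarz inequality gives
\[
|\langle v|Th\rangle|^2\le\tau\int\frac{n_i}{W}\;\int(1+n_0)|UV|^2 .
\]
Now $2\pi\int|UV|^2\le\Lambda$ by Eq.~(\ref{overlap}), and $2\pi|V(t)|^2\le B_i$ at
every $t$. Hence
\begin{equation}
\|Th\|^2\le D_0(E_s+\nu_0). \label{part1}
\end{equation}

For the difference, introduce the isometry
$J=\big(T^\dagger,(1-TT^\dagger)^{1/2}\big)$ into a doubled space, and extend $W$
and $h$ as $\tilde W=W\oplus1$ and $\tilde h=h\oplus0$. Then
$J^\dagger\tilde WJ=1+N$ and $J^\dagger\tilde W\tilde h=g$. The vector
$\varepsilon=\tilde W^{1/2}(\tilde h-Jz)$ satisfies
\[
\|\varepsilon\|^2=\int W|h|^2-\langle g|(1+N)^{-1}|g\rangle=\nu-\nu_0 .
\]
Since $J^\dagger\tilde W^{1/2}\varepsilon=0$, it is left unchanged by the
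orthogonal projector
\[
\Pi=1-\tilde W^{1/2}J(1+N)^{-1}J^\dagger\tilde W^{1/2}.
\]
Therefore $Th-z=J^\dagger\tilde W^{-1/2}\varepsilon=X\varepsilon$ with
$X=J^\dagger\tilde W^{-1/2}\Pi$. Multiplying out,
\begin{align*}
XX^\dagger&=J^\dagger\tilde W^{-1}J-(1+N)^{-1}\\
&=N(1+N)^{-1}-T(n_i/W)T^\dagger .
\end{align*}
This positive operator has trace $D-D_0$, so
\begin{equation}
\|Th-z\|^2\le(D-D_0)(\nu-\nu_0). \label{part2}
\end{equation}
Adding the square roots of Eqs.~(\ref{part1}) and (\ref{part2}) and applying the
Cauchy--Schwarz inequality once more gives Eq.~(\ref{key}).

For $\nu>1$, Eq.~(\ref{cond}) is at most $1/4$, which is below $H(0)=8/27$. For
$\nu\le1$, Eq.~(\ref{key}) bounds it by
\[
\frac{E_s+(2-E_s)\nu}{(1+\nu)^3}.
\]
This expression increases with $E_s$. Its maximum over $\nu$ lies at $\nu=0$ if
$E_s\ge\frac12$ and at $\nu=(1-2E_s)/(2-E_s)$ otherwise, and it equals $H(E_s)$.
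This proves Eq.~(\ref{high}) for a number-resolving herald of any efficiency. For an
on/off detector, the indicator of $\hat n\ge1$ is
$\int_0^1\hat n(1-q)^{\hat n-1}dq$, and $q\hat n(1-q)^{\hat n-1}$ is the probability
of exactly one count at efficiency $q\tau$. The conditional probability is thus a
weighted average of those already bounded, and Eq.~(\ref{high}) holds again.

It remains to combine the two arms. We have $E_j\le1$, and
$E_sE_i\le\Lambda_0^2$ by Eq.~(\ref{scale}). Equation~(\ref{main}) is immediate if
both $E_j\ge\frac12$, and also if both $E_j<\frac12$, since then $F\le\frac12$.
Suppose that $E_i<\frac12\le E_s$; the remaining case is symmetric. If
$E_i\le0.465$, then $F_sF_i\le H(0.465)<0.469$. Otherwise we use the sharp Young
inequality~\cite{Beckner,LL},
\[
\|u*v\|\le c_pc_q\|u\|_p\|v\|_q,\qquad c_p^2=p^{1/p}/p'^{\,1/p'},
\]
where $1/p+1/q=3/2$ and $1/p+1/p'=1$. With $p=16/9$ and $q=16/15$, H\"older's
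inequality on the two intervals gives
$\Lambda\le(c_pc_q)^2B_s^{1/8}B_i^{7/8}$. That is,
$E_s^7E_i\le(c_pc_q)^{16}<0.3$. Since $E_i>0.465$, we get $E_s<0.94$ and
$F_sF_i\le E_s/2<0.47$. Both values are below $0.6869^2<\Lambda_0^2$, which completes
the proof of Eq.~(\ref{main}).

Although $F$ is a natural overall figure, experiments often aim at coherence first
and certify it with $g^{(2)}$. We therefore return to the weak-pump limit and ask
what this criterion costs. For all pumps and filters, the unheralded signal obeys
\begin{equation}
\eta_s^2\le6\,(2-g^{(2)}_s), \label{g2}
\end{equation}
and the constant 6 cannot be lowered. A true value of $g^{(2)}_s=1.97$ thus limits
the efficiency to less than $0.43$.

With $S=|f_s|^2$, the thermal statistics of the signal give
\begin{multline*}
B_s^2(g_s^{(2)}-1)=\iint S(x)S(x')\\
\times\Big|\int\alpha(x+y)\alpha^*(x'+y)\,dy\Big|^2dx\,dx'.
\end{multline*}
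The rearrangement inequality lets us replace $S$ by $S^\#$ and $\alpha$ by
$\alpha^\#=|\alpha|^\#$. The inner integral becomes $\rho(x-x')$, where
$\rho=\alpha^\#*\alpha^\#$ is symmetric decreasing. The bathtub principle, used
twice, then replaces $S^\#$ by a centered rectangle. It follows that
\[
2-g_s^{(2)}\ge\int_{-1}^1(1-|r|)\,[1-\rho(rB_s)^2]\,dr.
\]
For $d\ge0$, let $\mu(d)=\int_{-d/2}^{d/2}(\alpha^\#)^2$. The bathtub principle gives
$\eta_s\le\mu(B_s)$, and concavity gives $\mu(|r|B_s)\ge|r|\eta_s$. The wave
functions $\alpha^\#(w\pm d/2)$ have overlap $\rho(d)$, and their probabilities for
$w>0$ differ by $\mu(d)$. The trace distance between these two pure states bounds
that difference, so $1-\rho(d)^2\ge\mu(d)^2$. Using
$\int_{-1}^1(1-|r|)r^2dr=1/6$, we obtain Eq.~(\ref{g2}). For sharpness, take
rectangular filters of unit width and $\alpha=\sqrt\kappa\,e^{-\kappa|w|}$. Then
$\rho(d)=(1+\kappa|d|)e^{-\kappa|d|}$, so that $\eta_s\sim\kappa$ and
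$2-g_s^{(2)}\sim\kappa^2/6$ as $\kappa\to0$.

Finally, we consider the purity $P\le\lambda$ of the \emph{heralded} photons, which
is the quantity that sets the four-fold Hong-Ou-Mandel visibility. It can be
perfect at a much lower cost. Take rectangular filters, and let $\alpha$ be constant
on $|w|\le(B_s+B_i)/2$ and zero elsewhere. Then $M$ is constant on a rectangle, so
$P=1$ and $\eta_j=B_j/(B_s+B_i)$. This $\alpha$ is a limit of finite-energy pumps,
and tapering it just outside the flat interval keeps $P=1$. With equal filters, both
efficiencies are $1/2$ while $g^{(2)}$ is only $41/24\approx1.71$. For comparison, a
Gaussian model of the settings in Ref.~\cite{Li08} gives $g^{(2)}=1.97$ and
$\eta_j=0.24$. At equal singles rates, the flat design has about twice the two-fold
and four times the four-fold coincidence rate.

This elementary design cannot be improved. For all pumps and filters,
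\begin{equation}
\frac1{\sqrt{\lambda(\eta_s+\eta_i)}}\ge
1-\Big[\frac{3(1-\lambda)}{2\lambda}\Big]^{1/3}, \label{sum}
\end{equation}
so $P=1$ implies $\eta_s+\eta_i\le1$. The proof adapts the monotone transport
argument for the Pr\'ekopa--Leindler inequality~\cite{Gardner}. Let $\sigma u(x)v(y)$
be the leading Schmidt term of $M$. Let $x(\xi)$ and $y(\zeta)$ be the quantile
functions of the densities $|u|^2$ and $|v|^2$, and regard $R=M/(\sigma uv)$ as a
function of $(\xi,\zeta)\in[0,1]^2$. Then $\iint R=1$ and
$\iint|R|^2\le1/\lambda$, so
\begin{equation}
\iint|R-1|^2\,d\xi\,d\zeta\le(1-\lambda)/\lambda. \label{R}
\end{equation}
On a segment $\zeta=\xi+\delta$, the sum $w=x+y$ is increasing, and
$dw/d\xi=|u|^{-2}+|v|^{-2}$ almost everywhere. Since
$|\alpha|=\sigma|Ruv/(f_sf_i)|$ and $|f_j|\le1$,
\[
1\ge\int|\alpha|^2\frac{dw}{d\xi}\,d\xi
\ge\sigma^2\!\int|R|^2\Big(\frac{|u|^2}{|f_s|^2}+\frac{|v|^2}{|f_i|^2}\Big)d\xi .
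\]
On the segment, $\int|f_s/u|^2d\xi\le B_s$ and $\int|f_i/v|^2d\xi\le B_i$. The
Cauchy--Schwarz inequality therefore gives
\[
1\ge\sigma^2\Big(\frac1{B_s}+\frac1{B_i}\Big)\Big(\int|R|\,d\xi\Big)^2 .
\]
The prefactor is $\lambda(\eta_s+\eta_i)$, so $\int|R|\,d\xi\le r_0$, where $r_0$
denotes the left side of Eq.~(\ref{sum}). There is nothing to prove if $r_0\ge1$.
Otherwise, each segment whose extent $\ell=1-|\delta|$ exceeds $r_0$ has
$\int|R-1|^2d\xi\ge(\ell-r_0)^2$. Integrating over $\delta$, the left side of
Eq.~(\ref{R}) is at least $\frac23(1-r_0)^3$, which proves Eq.~(\ref{sum}).

In conclusion, we have found the exact optimum of the symmetrized fidelity for a
filtered broadband source. It is $0.68698\ldots$, it is reached with rectangular
filters and a pump of the same width, and neither higher gain nor
photon-number-resolving heralding can exceed it. At low gain, $g^{(2)}\approx2$ is
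unnecessary for high-visibility interference of heralded photons. A flat $\alpha$
gives unit purity with the largest possible sum of heralding efficiencies.

These results are derived within the model of Eq.~(\ref{model}) and have not been
tested experimentally. The upper bound allows for Raman noise and loss, but reaching
it requires both to be negligible and the pump to be weak. The pump for a flat
$\alpha$ has spectral tails that must be kept out of the passbands. The bounds do not
cover sources that exploit a finite phase-matching bandwidth, several nonlinear
stages or time gating~\cite{Mosley,Su,Huang}, and such sources can do better. The
trade-off just below unit purity also remains open. Narrowing the flat $\alpha$ by a
fraction $\delta$, with equal filters, gives $\eta_s+\eta_i=1+\delta$ and
$\lambda\ge1-\delta^2$. The best excess of $\eta_s+\eta_i$ over one is therefore of an
order between $(1-\lambda)^{1/2}$ and, by Eq.~(\ref{sum}), $(1-\lambda)^{1/3}$.

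\begin{table}[htb]
\centering\small
\begin{tabular}{lccc}
\hline
Design & $\eta_s=\eta_i$ & $\lambda$ & $F$\\
\hline
Gaussian, as in Ref.~\cite{Li08} & 0.243 & 0.999 & 0.243\\
Best Gaussian~\cite{MS} & 0.612 & 0.889 & 0.544\\
Flat $\alpha$, width $2B$ & $1/2$ & 1 & $1/2$\\
Rectangular pump & $3/4$ & $\ge8/9$ & $\ge2/3$\\
Parabolic pump & 0.766 & $>0.89$ & $>0.6869$\\
\hline
Optimum, any gain & & & $0.68698\ldots$\\
\hline
\end{tabular}
\caption{Calculated low-gain performance with equal filters, and the overall optimum.
Rows 3--5 use rectangular filters of width $B$. The Gaussian rows follow
Ref.~\cite{MS}: $\eta_j=(k+1)^{-1/2}$, $P=(1-k^{-2})^{1/2}$ and $\lambda=2P/(1+P)$,
where $k-1$ is the squared ratio of the widths of $|\alpha|^2$ and $|f_j|^2$. The
0.9\,nm pump and 0.33\,nm filters of Ref.~\cite{Li08} give $k=15.9$, and the best
value is $k=5/3$.}
\label{tab}
\end{table}

\end{document}
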